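\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Vertex operator algebras associated to even lattices\\ with infinitely many classical relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\quad$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a strongly finitely generated vertex operator algebra, and let
$\Phi_V$ be the canonical map from the arc algebra of its $C_2$-algebra onto
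$\gr V$. Arakawa and Linshaw asked whether $\ker\Phi_V$ is finitely generated
as a differential ideal. We show that the answer is negative, even for simple,
rational and $C_2$-cofinite $V$. We give a condition on an even lattice $L$
under which $\ker\Phi_{V_L}$ is finitely generated neither as a differential
ideal nor as a Poisson vertex ideal. We verify this condition for the Leech
lattice, for a lattice of rank six, and for a sublattice of finite index in
any positive definite even lattice of rank at least nine.
\end{abstract}

\section{Introduction}

Let $V$ be a strongly finitely generated vertex operator algebra. Two
commutative algebras are attached to $V$: Zhu's $C_2$-algebra $R_V$ (cf.\ [Z]),
and the graded algebra $\gr V$ of Li's filtration (cf.\ [L]), whose spectrum is
the singular support of $V$. The second is a differential algebra generated by
the first, so there is a surjection
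$$\Phi_V:J_\infty R_V\longrightarrow\gr V$$
from the arc algebra of $R_V$ (cf.\ [Ar]). Its kernel consists of those
classical relations of $V$ which are not visible in $R_V$. When the kernel is
zero, $V$ is called classically free. This notion was introduced by J.~van
Ekeren and R.~Heluani [EH] in their work on chiral homology. The simple affine
vertex operator algebra $L(k,0)$ is classically free for $\mathfrak{sl}_2$ and
$\mathfrak{sp}_{2n}$ at positive integer levels ([F], [EH], [LS]), for
$\mathfrak{sl}_n$ at level one ([K]), and for $\mathfrak{sl}_2$ at boundary
admissible levels ([AD]). On the other hand, most Virasoro minimal models are
not classically free ([EH]).

T.~Arakawa and A.~Linshaw [AL] asked whether $\ker\Phi_V$ is always finitely
generated as a differential ideal (see also [LS], Section 1). The question is
of interest for simple $V$, since the commutative vertex algebra with
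generators $x,y$ and relations $\partial^ix\,\partial^jy=0$, $i,j\ge0$, is an
obvious non-simple exception. G.~Andrews, J.~van Ekeren and R.~Heluani [AEH]
proved that for the Ising model the kernel has one generator. A.~Linshaw and
B.~Song [LS] found families of cosets of free field algebras whose kernel is
nonzero and finitely generated. We know of no earlier simple vertex algebra for
which finite generation was shown to fail. In this paper we prove the following.

\medskip
\noindent{\bf Theorem.} {\it The ideal $\ker\Phi_{V_L}$ is not finitely
generated, either as a differential ideal or as a Poisson vertex ideal, when
$L$ is one of the following:
\begin{itemize}
\item[(1)] the Leech lattice;
\item[(2)] the lattice of rank six defined in Section 4.2;
\item[(3)] a suitable sublattice of finite index in any given positive definite
even lattice of rank at least nine.
\end{itemize}}

\noindent All these algebras are simple, rational and $C_2$-cofinite, and the
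first one is holomorphic.

The proof loosely resembles O.~Per\v se's treatment [P] of
$L(n-l+\frac12,0)$ in type $B_l^{(1)}$. There the defining relation is a
polynomial in pairwise commuting root vectors, so it passes unchanged to Zhu's
algebra. The classification of modules then becomes a question about the zeros
of a set of polynomials, and it is settled by computing a few of them. Here we
work with $\gr V_L$. An empty sphere of $L$
singles out pairwise commuting vectors $e^\gamma$ whose relations pass
unchanged to $\gr V_L$. Certain functionals annihilating these relations are
described by explicit polynomial ideals $I_\m$. We compute one polynomial in
each relevant ideal, and one zero with values in a nonreduced ring, from the
polynomial Pell equation. This produces a new relation for each of infinitely
many vectors of $L$.

The description of functionals by symmetric polynomials is due to B.~Feigin and
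A.~Stoyanovsky [FS]. It was applied to arc spaces of toric varieties in [DFMM].
Subalgebras generated by vectors $e^\gamma$ were studied in [MP], and the
geometry of $L$ was related to $R_{V_L}$ in [GG]. The graph in Section 4.2 is
the standard example of a graph whose edge ring is not normal (cf.\ [OH]).

Our argument needs commuting generators which satisfy a linear relation of a
special form. It does not decide the question for the affine vertex operator
algebras $L(k,0)$ or for the Virasoro minimal models.

\section{Vertex operator algebras associated to even lattices}

Here we collect the definitions and the known results used in Sections 3 and 4.
All vector spaces are complex, and $\Z_+$ is the set of nonnegative integers.

\subsection{Differential algebras}

A {\it differential algebra} is a commutative algebra with a derivation
$\partial$. A {\it differential ideal} is an ideal stable under $\partial$. It
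is {\it finitely generated} if it is generated, as an ideal, by finitely many
elements together with all their derivatives. We write $\C\{x_1,\dots,x_r\}$
for the polynomial algebra in the variables $\partial^jx_i$, $j\in\Z_+$.

The {\it arc algebra} $J_\infty R$ of $R=\C[x_1,\dots,x_r]/\mathfrak a$ is the
quotient of $\C\{x_1,\dots,x_r\}$ by the differential ideal generated by
$\mathfrak a$. It does not depend on the presentation of $R$, and it is graded
by the total number of derivatives. If $\dim R<\infty$, then each graded piece
is finite-dimensional.

\subsection{Zhu's $C_2$-algebra and Li's filtration}

Let $V=\bigoplus_{n\in\Z_+}V_{(n)}$ be a vertex operator algebra, with
$Y(a,z)=\sum a_nz^{-n-1}$. Let $F^pV$ be the span of the vectors
$$a^1_{-j_1-1}\cdots a^r_{-j_r-1}b,\qquad a^i,b\in V,\quad j_i\in\Z_+,\quad
j_1+\dots+j_r\ge p.$$
Then $F^pV\cap V_{(n)}=0$ for $p>n$. Set $\gr^pV=F^pV/F^{p+1}V$,
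$\gr V=\bigoplus_p\gr^pV$ and $R_V=\gr^0V$. The image of $a\in V$ in $R_V$ is
denoted by $\bar a$. One calls $V$ {\it $C_2$-cofinite} if $\dim R_V<\infty$.

\begin{prop}[{[L], [Ar]}]\label{p:Li}
The space $\gr V$ is a differential algebra generated by $R_V$. If
$p=j_1+\dots+j_r$, then the class of
$a^1_{-j_1-1}\cdots a^r_{-j_r-1}{\bf1}$ in $\gr^pV$ is
$\prod_i\partial^{j_i}\bar a^i/j_i!$. The identity map of $R_V$ extends to a
surjective homomorphism of graded differential algebras
$\Phi_V:J_\infty R_V\to\gr V$.
\end{prop}

The algebra $R_V$ has the Poisson bracket $\{\bar a,\bar b\}=\overline{a_0b}$.
By [Ar], $J_\infty R_V$ is a Poisson vertex algebra with $a_{(0)}b=\{a,b\}$ and
$a_{(n)}b=0$ for $a,b\in R_V$ and $n>0$, and $\Phi_V$ is a homomorphism of
Poisson vertex algebras. In any Poisson vertex algebra the operators $a_{(n)}$,
$n\in\Z_+$, are derivations, and
\begin{equation}\label{e:pva}
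\begin{split}
&[\partial,a_{(n)}]=(\partial a)_{(n)}=-na_{(n-1)},\\
&(ab)_{(n)}=\sum_{j\ge0}\frac1{j!}
\big((\partial^ja)\,b_{(n+j)}+(\partial^jb)\,a_{(n+j)}\big).
\end{split}
\end{equation}
A {\it Poisson vertex ideal} is a differential ideal stable under all $a_{(n)}$.

\subsection{Vertex operator algebra $V_L$}

Let $L$ be a positive definite even lattice, $\mathfrak h=L\otimes\C$ and
$M(1)=S(\mathfrak h\otimes t^{-1}\C[t^{-1}])$. Let
$$V_L=\bigoplus_{\lambda\in L}M(1)\otimes e^\lambda$$
be the associated vertex operator algebra, defined with a cocycle with values
$\pm1$ (cf.\ [FLM]). Vectors in $M(1)\otimes e^\lambda$ are said to have
{\it charge} $\lambda$. The vector $e^\lambda$ has weight
$\frac12(\lambda,\lambda)$. Li's filtration respects both weight and charge.

\begin{prop}[{[FLM], [D], [DLM1], [DLM2]}]\label{p:VL}
The algebra $V_L$ is simple, rational and $C_2$-cofinite, and its central
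charge is the rank of $L$. If $L$ is unimodular, then $V_L$ is holomorphic.
\end{prop}

We have $h(-n)V_L\subseteq F^1V_L$ for $h\in\mathfrak h$ and $n\ge2$. Hence
$R_{V_L}$ is generated by the images of the vectors $h(-1){\bf1}$ and
$e^\alpha$. Only finitely many of the $\overline{e^\alpha}$ are nonzero.

We also need two standard formulas from [FLM]. First,
$(e^\alpha)_ne^\beta=0$ for $n\ge-(\alpha,\beta)$. Second, if
$\gamma_1,\dots,\gamma_N\in L$ have sum $\lambda$ and
$(\gamma_a,\gamma_b)\ge0$ for all $a,b$, then
\begin{equation}\label{e:prod}
\begin{split}
&Y(e^{\gamma_1},z_1)\cdots Y(e^{\gamma_N},z_N){\bf1}\\
&\qquad=\pm\prod_{a<b}(z_a-z_b)^{(\gamma_a,\gamma_b)}
\exp\Big(\sum_{n\ge1}\frac1n\sum_{a=1}^N\gamma_a(-n)z_a^n\Big)\otimes e^\lambda .
\end{split}
\end{equation}

\section{Relations in $\gr V_L$ associated to an empty sphere}

In this section we attach a commutative subalgebra of $V_L$ to an empty sphere
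through the origin. We show that finite generation of $\ker\Phi_{V_L}$ would
imply finite generation of the ideal of relations of this subalgebra. Under
condition $(*)$ below, we translate the latter property into a statement about
polynomials, and we disprove that statement.

\subsection{Commutative subalgebra associated to an empty sphere}

Fix $\mu\in L\otimes\R$ such that
\begin{equation}\label{e:empty}
d(\alpha):=\tfrac12(\alpha,\alpha)-(\mu,\alpha)\ge0\qquad\mbox{for all }\alpha\in L.
\end{equation}
This means that the sphere through $0$ with centre $\mu$ has no lattice point
in its interior. The set
$$\Gamma=\{\gamma\in L\ |\ \gamma\ne0,\ d(\gamma)=0\}$$
is finite. Together with $0$ it forms the vertex set of a Delaunay polytope.

For $\gamma,\gamma'\in\Gamma$ we have
$(\gamma,\gamma')=d(\gamma+\gamma')\ge0$. Therefore
$(e^\gamma)_ne^{\gamma'}=0$ for $n\ge0$, and all operators $(e^\gamma)_n$ with
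$\gamma\in\Gamma$, $n\in\Z$ commute. Set $D=\C\{x_\gamma\ |\ \gamma\in\Gamma\}$
and define a linear map $\phi:D\to V_L$ by
$$\phi\Big(\prod_a\frac{\partial^{j_a}x_{\gamma_a}}{j_a!}\Big)
=\prod_a(e^{\gamma_a})_{-j_a-1}\,{\bf1}.$$
Let $K=\ker\phi$. We give $\partial^jx_\gamma$ the charge $\gamma$. Since
$\frac12(\gamma,\gamma)=(\mu,\gamma)$ on $\Gamma$, a monomial of charge
$\lambda$ with $p$ derivatives is sent to a vector of charge $\lambda$ and
weight $p+(\mu,\lambda)$. So $K$ is graded by charge and by the number of
derivatives.

\begin{prop}\label{p:red}
The space $K$ is a differential ideal of $D$. If $\ker\Phi_{V_L}$ is a finitely
generated differential ideal, then so is $K$.
\end{prop}
\pf Choose a basis $h_1,\dots,h_l$ of $\mathfrak h$. Choose a finite set
$S\subset L\setminus\{0\}$ which contains $\Gamma$ and every $\alpha\neq0$ with
$\overline{e^\alpha}\ne0$. Let $\mathcal P$ be the differential polynomial
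algebra in $y_1,\dots,y_l$ and $x_\alpha$, $\alpha\in S$. Sending $y_i$ to
$\overline{h_i(-1){\bf1}}$ and $x_\alpha$ to $\overline{e^\alpha}$, we get
surjections
$$\mathcal P\longrightarrow J_\infty R_{V_L}\longrightarrow\gr V_L.$$
Denote their composition by $\Psi$. The kernel of the first map is a finitely
generated differential ideal, by Hilbert's basis theorem. Hence, if
$\ker\Phi_{V_L}$ is finitely generated, so is $\ker\Psi$.

Define the {\it defect} of $\partial^jy_i$ to be $1$ and that of
$\partial^jx_\alpha$ to be $d(\alpha)$. This is a grading of $\mathcal P$ by
nonnegative real numbers. It is preserved by $\partial$, and its zero component
is $D$. Define the defect of an element of $\gr^pV_L$ of weight $n$ and charge
$\lambda$ to be $n-p-(\mu,\lambda)$. Then $\Psi$ preserves the defect. In
particular, $\gr V_L$ has no components of negative defect.

The projection $\mathcal P\to D$ onto defect zero is a surjective homomorphism
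of differential algebras. It maps the graded ideal $\ker\Psi$ onto
$\ker\Psi\cap D$. So it remains to prove that $\ker\Psi\cap D=K$.

Let $r\in D$ be homogeneous of charge $\lambda$, with $p$ derivatives. By
Proposition \ref{p:Li}, $\phi(r)\in F^pV_L$, and its class in $\gr^pV_L$ is
$\Psi(r)$. Its weight is $n=p+(\mu,\lambda)$. For $p'>p$, the part of
$\gr^{p'}V_L$ of weight $n$ and charge $\lambda$ has negative defect, so it
vanishes. The filtration is finite in each weight. Hence $F^{p+1}V_L$ contains
no nonzero vector of weight $n$ and charge $\lambda$. Thus $\Psi(r)=0$ if and
only if $\phi(r)=0$. \epf

We say that $L$ {\it satisfies condition} $(*)$ if there is a $\mu$ as in
(\ref{e:empty}) with the following property.
\begin{itemize}
\item[$(*)$] The linear relations among the elements of $\Gamma$ form a
one-dimensional space, spanned by a relation
$$2\eta=2\xi+\sum_{\gamma\in\Gamma'}c_\gamma\gamma .$$
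Here $\xi,\eta\in\Gamma$ are distinct, $\Gamma'=\Gamma\setminus\{\xi,\eta\}$,
all $c_\gamma$ lie in $\{0,\pm1,\pm2\}$, and at least one $c_\gamma$ equals
$\pm1$.
\end{itemize}
For the rest of Section 3 we assume $(*)$. Note that each of the sets
$B=\Gamma\setminus\{\eta\}$ and $\Gamma\setminus\{\xi\}$ is a basis of the span
of $\Gamma$.

\subsection{Functionals which annihilate $K$}

For $\m=(m_\gamma)\in\Z_+^\Gamma$, let $D_\m$ be the span of the monomials which
have exactly $m_\gamma$ factors of the form $\partial^jx_\gamma$, for each
$\gamma$. They have charge $\lambda(\m)=\sum m_\gamma\gamma$. Since
$(\mu,\gamma)\ge1$ on $\Gamma$, only finitely many $\m$ have a given charge. By
a {\it functional} we mean an element of the graded dual.

Let $\cO_\m$ be the algebra of polynomials in $z_{\gamma,a}$
($\gamma\in\Gamma$, $1\le a\le m_\gamma$) which are symmetric in
$z_{\gamma,1},\dots,z_{\gamma,m_\gamma}$ for each $\gamma$. It is freely
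generated by the non-leading coefficients of the monic polynomials
$$P_\gamma(t)=\prod_{a=1}^{m_\gamma}(t-z_{\gamma,a}),\qquad\gamma\in\Gamma.$$
Put
$$x_\gamma(z)=\sum_{j\ge0}\frac{\partial^jx_\gamma}{j!}z^j,\qquad
X_\m=\prod_{\gamma,a}x_\gamma(z_{\gamma,a}).$$
The map $f\mapsto f(X_\m)$ identifies the functionals on $D_\m$ with $\cO_\m$.

The operators $(e^\gamma)_n$ with $\gamma\in\Gamma$, $n\ge0$ vanish on
$\phi(D)$. Hence $\phi(X_\m)$ is given by formula (\ref{e:prod}). Denote by
$\Delta_\m\in\cO_\m$ the nonzero polynomial, including its sign, which precedes
the exponential in that formula.

Write $\gamma=\sum_{\beta\in B}\gamma^\beta\beta$ for $\gamma\in\Gamma$. Let
$\mathcal S$ be the polynomial algebra in variables $p_{\beta,n}$
($\beta\in B$, $n\ge1$). Define a homomorphism
$$\rho_\m:\mathcal S\to\cO_\m,\qquad
\rho_\m(p_{\beta,n})=\sum_{\gamma,a}\gamma^\beta z_{\gamma,a}^n .$$

\begin{lem}\label{l:dual}
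Let $\lambda\in L$. A family $f_\m\in\cO_\m$, $\lambda(\m)=\lambda$, defines a
functional annihilating the charge $\lambda$ part of $K$ if and only if there
is one $F\in\mathcal S$ such that $f_\m=\Delta_\m\rho_\m(F)$ for all these $\m$.
\end{lem}
\pf The graded pieces are finite-dimensional. So a functional annihilates
$\ker\phi$ if and only if it has the form $\psi\circ\phi$, where $\psi$ is a
functional on $M(1)\otimes e^\lambda$. By (\ref{e:prod}),
$$\phi(X_\m)=\Delta_\m\exp\Big(\sum_{\beta\in B}\sum_{n\ge1}
\frac1n\beta(-n)\rho_\m(p_{\beta,n})\Big)\otimes e^\lambda .$$
Hence $\psi(\phi(X_\m))=\Delta_\m\rho_\m(F)$, where
$F=\psi\big(\exp(\sum\frac1n\beta(-n)p_{\beta,n})\otimes e^\lambda\big)$. The
elements $\beta(-n)$ are algebraically independent in $M(1)$, so every
$F\in\mathcal S$ arises from some $\psi$. \epf

For $g\in\cO_\m$, denote by $\langle g\rangle_\m$ the functional on $D$ which
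equals $\Delta_\m g$ on $D_\m$ and is zero on $D_\n$ for all $\n\ne\m$.

Suppose that $m_\xi=0$ and $m_\eta=2$. The quadratic polynomial $P_\eta$ has a
unique square root $P_\eta^{1/2}\in\cO_\m((t^{-1}))$ with leading term $t$. Let
$I_\m\subseteq\cO_\m$ be the ideal generated by the coefficients of all
negative powers of $t$ in the series
\begin{equation}\label{e:series}
P_\gamma\,P_\eta^{c_\gamma/2},\qquad\gamma\in\Gamma'.
\end{equation}
Thus a zero of $I_\m$, with values in any commutative algebra, is a choice of
monic polynomials $P_\gamma$, $P_\eta$ of the given degrees for which all the
series (\ref{e:series}) are polynomials.

\begin{prop}\label{p:crit}
Let $m_\xi=0$ and $g\in\cO_\m$.\\
(a) If $m_\eta=1$, then $\langle g\rangle_\m$ annihilates $K$.\\
(b) If $m_\eta=2$, then $\langle g\rangle_\m$ annihilates $K$ if and only if
$g\in I_\m$.
\end{prop}
\pf The vectors $\gamma$ with $m_\gamma>0$ lie in $\Gamma\setminus\{\xi\}$, so
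they are linearly independent. Hence each power sum $\sum_az_{\gamma,a}^n$ is a
linear combination of the $\rho_\m(p_{\beta,n})$. Therefore $\rho_\m$ is
surjective.

Let $\mathbf r\in\Z^\Gamma$ have entries $r_\xi=2$, $r_\eta=-2$ and
$r_\gamma=c_\gamma$ for $\gamma\in\Gamma'$. Suppose that $\n\in\Z_+^\Gamma$ and
$\lambda(\n)=\lambda(\m)$. By $(*)$, $\n=\m+j\mathbf r$ for some $j$, and
$j\in\Z$ because $\mathbf r$ has an entry $\pm1$. From $n_\xi,n_\eta\ge0$ we
get $0\le2j\le m_\eta$.

In case (a) this forces $\n=\m$. The claim follows from Lemma \ref{l:dual} and
the surjectivity of $\rho_\m$.

In case (b) the only other candidate is $\m'=\m+\mathbf r$. Suppose first that
$m'_\gamma<0$ for some $\gamma\in\Gamma'$. Then every $\langle g\rangle_\m$
annihilates $K$, as in (a). Also, the corresponding series (\ref{e:series}) has
leading term $t^{m'_\gamma}$, so $I_\m=\cO_\m$. This proves (b) in that case.

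Now let $\m'\in\Z_+^\Gamma$. By Lemma \ref{l:dual}, $\langle g\rangle_\m$
annihilates $K$ if and only if $g\in\rho_\m(\ker\rho_{\m'})$. Consider the series
$$U_\beta(t)=t^{m'_\beta}\exp\Big(-\sum_{n\ge1}\frac{p_{\beta,n}}{n}t^{-n}\Big),
\qquad\beta\in B.$$
Their non-leading coefficients freely generate $\mathcal S$. Since $m'_\eta=0$,
the map $\rho_{\m'}$ sends $U_\beta$ to the polynomial $P_\beta$ of
$\cO_{\m'}$. Hence $\ker\rho_{\m'}$ is generated by the coefficients of the
negative powers of $t$ in the series $U_\beta$. On the other hand,
$\eta=\xi+\sum\frac12c_\gamma\gamma$ gives
$$\rho_\m(U_\xi)=P_\eta,\qquad
\rho_\m(U_\gamma)=P_\gamma P_\eta^{c_\gamma/2}\quad(\gamma\in\Gamma').$$
As $\rho_\m$ is surjective, we obtain $\rho_\m(\ker\rho_{\m'})=I_\m$. \epf

\subsection{Construction of some polynomials in $I_\m$}

When $m_\eta=2$, we write
$$P_\eta=(t-s)^2-\delta,\qquad s=\tfrac12(z_{\eta,1}+z_{\eta,2}),\qquad
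\delta=\tfrac14(z_{\eta,1}-z_{\eta,2})^2 .$$
We shall determine which powers of $\delta$ lie in $I_\m$. The tool is
Chebyshev's solution of the polynomial Pell equation.

\begin{lem}\label{l:pell}
Let $A$ be a commutative $\C$-algebra, $s,\delta\in A$, $Q=(t-s)^2-\delta$ and
$M\ge1$. The following statements are equivalent:\\
(1) there is a monic $P\in A[t]$ of degree $M-1$ with $PQ^{1/2}\in A[t]$;\\
(2) $\delta^M=0$.
\end{lem}
\pf Put $\varepsilon=t-s-Q^{1/2}\in A((t^{-1}))$. Then
$\varepsilon=\delta\,(t-s+Q^{1/2})^{-1}$, so
\begin{equation}\label{e:eps}
\varepsilon^M=\delta^M\big(2^{-M}t^{-M}+\mbox{lower powers of }t\big).
\end{equation}
By the binomial formula, $\varepsilon^M=T_1-T_2Q^{1/2}$ with $T_1,T_2\in A[t]$.
The polynomial $T_2$ has degree $M-1$ and leading coefficient
$\sum_{j\ {\rm odd}}\binom Mj=2^{M-1}$.

If $\delta^M=0$, then $T_2Q^{1/2}=T_1$, and $P=2^{1-M}T_2$ satisfies (1).
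Conversely, assume (1). Then $P\varepsilon^M=PT_1-T_2\cdot PQ^{1/2}$ is a
polynomial. By (\ref{e:eps}), its coefficient of $t^{-1}$ is $2^{-M}\delta^M$.
Hence $\delta^M=0$. \epf

For $M\ge2$, define $\m(M)\in\Z_+^\Gamma$ by $m_\xi=0$, $m_\eta=2$ and, for
$\gamma\in\Gamma'$,
$$m_\gamma=\begin{cases}
M-1&\mbox{if }c_\gamma=1,\\
M&\mbox{if }c_\gamma=-1,\\
2&\mbox{if }c_\gamma=-2,\\
0&\mbox{if }c_\gamma=0\mbox{ or }2.
\end{cases}$$
Denote by $\e_\gamma$ the standard basis vectors of $\Z^\Gamma$. The next lemma
is the main step of the proof.

\begin{lem}\label{l:key}
Let $M\ge2$ and $\m=\m(M)$. Then\\
(1) $\delta^{M-1}\notin I_\m$;\\
(2) $\delta^{M-1}\in I_{\m-\e_\gamma}$ for every $\gamma\in\Gamma'$ with
$m_\gamma>0$.
\end{lem}
\pf (1) Take $A=\C[\delta]/(\delta^M)$ and $Q=t^2-\delta$. Let $P$ be the
polynomial given by Lemma \ref{l:pell}. Define a homomorphism $\cO_\m\to A$ by
$P_\eta\mapsto Q$ and
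$$P_\gamma\longmapsto\begin{cases}
P&\mbox{if }c_\gamma=1,\\
PQ^{1/2}&\mbox{if }c_\gamma=-1,\\
Q&\mbox{if }c_\gamma=-2,\\
1&\mbox{if }c_\gamma=0\mbox{ or }2.
\end{cases}$$
These are monic polynomials of the required degrees. Each series
(\ref{e:series}) is sent to one of the polynomials $PQ^{1/2}$, $P$, $1$, $Q$.
So the homomorphism vanishes on $I_\m$. It does not vanish on $\delta^{M-1}$.

(2) We work in $A=\cO_{\m-\e_\gamma}/I_{\m-\e_\gamma}$, with $Q=P_\eta$.

If $c_\gamma=1$, then $P_\gamma$ is monic of degree $M-2$, and $P_\gamma Q^{1/2}$
is a polynomial. Lemma \ref{l:pell} gives $\delta^{M-1}=0$.

If $c_\gamma=-1$, then $P=P_\gamma Q^{-1/2}$ is a monic polynomial of degree
$M-2$, and $PQ^{1/2}=P_\gamma$ is a polynomial. Again $\delta^{M-1}=0$.

If $c_\gamma=-2$, then $P_\gamma Q^{-1}$ has leading term $t^{-1}$, so $A=0$.
\epf

\subsection{Infinite generation of $\ker\Phi_{V_L}$}

Let $D_+\subset D$ be the ideal generated by all the variables
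$\partial^jx_\gamma$.

\begin{prop}\label{p:new}
For every $M\ge2$, the ideal $K$ contains an element of charge
$\lambda(\m(M))$ which does not lie in $D_+K$.
\end{prop}
\pf Let $\m=\m(M)$ and $f=\langle\delta^{M-1}\rangle_\m$. By Lemma
\ref{l:key}(1) and Proposition \ref{p:crit}(b), $f$ does not vanish on the
charge $\lambda(\m)$ part of $K$. So it suffices to show that $f(D_+K)=0$. That
is, for every variable $y=\partial^jx_\gamma/j!$, we must show that the
functional $f_y:r\mapsto f(yr)$ annihilates $K$.

If $m_\gamma=0$, then $f_y=0$. Let $m_\gamma>0$, and put $\n=\m-\e_\gamma$ and
$z=z_{\gamma,m_\gamma}$. Then $X_\m=x_\gamma(z)X_\n$. So $f_y$ is supported on
$D_\n$, where it equals the coefficient of $z^j$ in $\Delta_\m\delta^{M-1}$.
All inner products in $\Gamma$ are nonnegative, hence
$$\Delta_\m=\Delta_\n G,\qquad
G=\pm\prod_{\beta\in\Gamma}\prod_{a=1}^{n_\beta}(z-z_{\beta,a})^{(\gamma,\beta)}
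\in\cO_\n[z].$$
Thus $f_y=\langle g\rangle_\n$, where $g\in\cO_\n$ is the coefficient of $z^j$
in $G\delta^{M-1}$.

If $\gamma=\eta$, then $n_\xi=0$ and $n_\eta=1$, and $f_y$ annihilates $K$ by
Proposition \ref{p:crit}(a). If $\gamma\in\Gamma'$, then $\delta$ does not
involve $z$, so $g$ is a multiple of $\delta^{M-1}$. By Lemma \ref{l:key}(2),
$g\in I_\n$, and $f_y$ annihilates $K$ by Proposition \ref{p:crit}(b). \epf

\begin{thm}\label{t:main}
Let $L$ be a positive definite even lattice which satisfies $(*)$. Then
$\ker\Phi_{V_L}$ is not finitely generated as a differential ideal.
\end{thm}
\pf Assume the contrary. By Proposition \ref{p:red}, $K$ is generated as a
differential ideal by finitely many elements $r_1,\dots,r_N$. We may take them
homogeneous with respect to charge. Then
$$K=D_+K+\sum_{i,j}\C\,\partial^jr_i .$$
Since $\partial$ preserves charge, $K$ and $D_+K$ agree in all but finitely many
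charges. On the other hand,
$$\lambda(\m(M+1))-\lambda(\m(M))=\sum_{c_\gamma=\pm1}\gamma$$
is a fixed nonzero vector, because $\Gamma'$ is linearly independent. So the
charges $\lambda(\m(M))$ are pairwise distinct. This contradicts Proposition
\ref{p:new}. \epf

Allowing Poisson brackets does not restore finite generation.

\begin{coro}\label{c:poisson}
If $L$ satisfies $(*)$, then $\ker\Phi_{V_L}$ is not finitely generated as a
Poisson vertex ideal.
\end{coro}
\pf Write $R=R_{V_L}$. Let $N_p$ be the differential ideal generated by the
elements of $\ker\Phi_{V_L}$ with at most $p$ derivatives. These elements form
a finite-dimensional space, since $\dim R<\infty$. By Theorem \ref{t:main},
$N_p\ne\ker\Phi_{V_L}$.

For $a\in R$, the derivation $a_{(n)}$ preserves $\ker\Phi_{V_L}$ and does not
increase the number of derivatives. By the first formula in (\ref{e:pva}), it
preserves $N_p$. Formulas (\ref{e:pva}) also show that the elements $a$ such
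that all $a_{(n)}$ preserve $N_p$ form a differential subalgebra of
$J_\infty R$. This subalgebra contains $R$, so $N_p$ is a Poisson vertex ideal.
Every finite subset of $\ker\Phi_{V_L}$ lies in some $N_p$, and the claim
follows. \epf

\begin{rem}\rm
The simplest model of Proposition \ref{p:new} is the Whitney umbrella
$x^2=wy^2$, parametrized by $x=uv$, $y=v$, $w=u^2$. Here $x$ and $y$ play the
roles of $x_\eta$ and $x_\xi$, and $\Delta_\m$ is replaced by $1$. The new
relation for $M=2$ is
$$2w(x')^2-w'xx'=2w^2(y')^2+ww'yy',$$
where the prime denotes $\partial$.
\end{rem}

\section{Lattices which satisfy condition $(*)$}

In this section we verify $(*)$ for the three kinds of lattices listed in the
Introduction. We begin with a simple observation.

\begin{lem}\label{l:sum}
Suppose that $L$ satisfies $(*)$. Then so does $L$ with its form multiplied by
a positive integer. So does the orthogonal sum $L\oplus L'$, for any positive
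definite even lattice $L'$.
\end{lem}
\pf Keep the same $\mu$. In the first case $d$ is multiplied by a positive
integer. In the second case
$d(\alpha+\alpha')=d(\alpha)+\frac12(\alpha',\alpha')$. In both cases
(\ref{e:empty}) holds and $\Gamma$ is unchanged. \epf

\subsection{The Leech lattice}

Let $\Lambda$ be the Leech lattice. We use the following part of the
classification of its deep holes by J.~Conway, R.~Parker and N.~Sloane.

\begin{prop}[{[CPS]; [CS], Chapter 23}]\label{p:hole}
There is a point $\mu\in\Lambda\otimes\R$, a deep hole of type $D_{12}^2$, such
that $(v-\mu,v-\mu)\ge2$ for all $v\in\Lambda$, with equality for exactly $26$
vectors $v$. The Gram matrix of these $26$ vectors $v-\mu$ is the direct sum of
two Cartan matrices of affine type $D_{12}^{(1)}$.
\end{prop}

\begin{lem}\label{l:leech}
The Leech lattice satisfies $(*)$.
\end{lem}
\pf Denote the $26$ vectors by $v_0,\dots,v_{12}$ and $v'_0,\dots,v'_{12}$,
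according to the two diagrams. The kernel of the Cartan matrix of type
$D_{12}^{(1)}$ is spanned by the vector of labels $(a_0,\dots,a_{12})$. The
labels equal $1$ at the four end nodes and $2$ at the nine inner nodes. Number
the nodes so that $a_0=1$ and $a_2=2$.

After translating by a lattice vector, we may assume that $v_0=0$. Then
$(\mu,\mu)=2$, condition (\ref{e:empty}) holds, and $\Gamma$ consists of the
other $25$ vectors.

Since $v_0=0$, the linear relations in $\Gamma$ correspond bijectively to the
relations
$$\sum n_i(v_i-\mu)+\sum n'_i(v'_i-\mu)=0\qquad\mbox{with}\qquad
\sum n_i+\sum n'_i=0 .$$
The form is positive definite, so the first equation says that $(n_i,n'_i)$
lies in the kernel of the Gram matrix. That is, $n_i=ba_i$ and $n'_i=b'a_i$ for
some scalars $b,b'$. The second equation then says that $b'=-b$. Hence the
relations in $\Gamma$ are the multiples of
$$\sum_{i=0}^{12}a_iv'_i=\sum_{i=1}^{12}a_iv_i .$$
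This has the form required in $(*)$, with $\eta=v'_2$ and $\xi=v_2$. \epf

We apply Lemma \ref{l:sum} to the lattices $\Lambda\oplus E_8^{\oplus j}$. From
Theorem \ref{t:main} and Corollary \ref{c:poisson} we obtain:

\begin{thm}
For $V=V_\Lambda$, the ideal $\ker\Phi_V$ is not finitely generated, either as
a differential ideal or as a Poisson vertex ideal. Holomorphic vertex operator
algebras with this property exist for every central charge $24+8j$,
$j\in\Z_+$.
\end{thm}

\subsection{A lattice of rank six}

The next example does not depend on any classification. Consider the graph on
$\{1,\dots,7\}$ with the set of edges
$$E=\{12,\ 13,\ 23,\ 34,\ 45,\ 56,\ 57,\ 67\}.$$
It consists of two triangles joined by a path of length two. Define a quadratic
form on $\Z^7$ by
$$q(x)=5\sum_{i=1}^7x_i^2+\sum_{i<j,\ ij\notin E}x_ix_j .$$
Each vertex has at most four non-neighbours, and
$|x_ix_j|\le\frac12(x_i^2+x_j^2)$. Therefore
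\begin{equation}\label{e:bound}
q(x)\ge3\sum_{i=1}^7x_i^2 .
\end{equation}
Give $\Z^7$ the bilinear form with $(x,x)=2q(x)$, and put
$$L_6=\{x\in\Z^7\ |\ x_1+\dots+x_7=0\}.$$
This is a positive definite even lattice of rank six.

\begin{lem}\label{l:six}
The lattice $L_6$ satisfies $(*)$.
\end{lem}
\pf Let $\epsilon_1,\dots,\epsilon_7$ be the standard basis of $\Z^7$, and put
$v_{ij}=\epsilon_i+\epsilon_j$ for $i<j$. Let $x\in v_{12}+L_6$, so that
$\sum x_i=2$. Then
$$\sum x_i^2=2+\sum x_i(x_i-1).$$
Hence either $x=v_{ij}$ for some $i<j$, or $\sum x_i^2\ge4$. In the first case
$q(x)=10$ if $ij\in E$, and $q(x)=11$ otherwise. In the second case
$q(x)\ge12$ by (\ref{e:bound}).

Let $-\mu$ be the orthogonal projection of $v_{12}$ to $L_6\otimes\R$. Then
$d(\alpha)=q(v_{12}+\alpha)-10$ for $\alpha\in L_6$. So (\ref{e:empty}) holds,
and $\Gamma$ consists of the seven vectors $\gamma_{ij}=v_{ij}-v_{12}$ with
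$ij\in E$, $ij\ne12$.

The graph is connected and contains a triangle, so the vectors $v_{ij}$,
$ij\in E$, span $\Q^7$. Hence $\Gamma$ spans the six-dimensional space
$L_6\otimes\Q$, and it satisfies exactly one linear relation up to a scalar.
The identity
$$v_{13}+v_{23}+2v_{45}+v_{67}=v_{12}+2v_{34}+v_{56}+v_{57}$$
shows that this relation is
$$2\gamma_{45}=2\gamma_{34}+\gamma_{56}+\gamma_{57}
-\gamma_{13}-\gamma_{23}-\gamma_{67}.$$
Thus $(*)$ holds with $\eta=\gamma_{45}$ and $\xi=\gamma_{34}$. \epf

Together with Lemma \ref{l:sum}, Theorem \ref{t:main} and Corollary
\ref{c:poisson}, this gives:

\begin{thm}
For every integer $c\ge6$ there is a simple, rational, $C_2$-cofinite vertex
operator algebra $V$ of central charge $c$ such that $\ker\Phi_V$ is not
finitely generated, either as a differential ideal or as a Poisson vertex
ideal. For $c=6$ one can take $V=V_{L_6}$.
\end{thm}

\subsection{Sublattices of finite index}

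\begin{thm}\label{t:sub}
Let $L$ be a positive definite even lattice of rank at least nine. There is a
finite abelian group of automorphisms of $V_L$ whose fixed point subalgebra $V$
has the following property: $\ker\Phi_V$ is not finitely generated, either as a
differential ideal or as a Poisson vertex ideal.
\end{thm}
\pf By the Hasse--Minkowski theorem, a positive definite rational quadratic
form in at least four variables represents every positive rational number
(cf.\ [S], Chapter IV). Choose an orthogonal basis of $L_6\otimes\Q$. We can
map its six vectors, one at a time, to pairwise orthogonal vectors of the same
norms in $L\otimes\Q$. Indeed, at each step the orthogonal complement of the
previous images has dimension at least four. So we may regard $L_6$ as a
lattice in $L\otimes\Q$.

Choose a positive integer $N$ with $NL_6\subseteq L$, and put
$$L'=NL_6\oplus(L\cap L_6^\perp).$$
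This sublattice has finite index in $L$. It satisfies $(*)$ by Lemmas
\ref{l:six} and \ref{l:sum}. A character $\chi$ of $L/L'$ acts on $V_L$ by the
scalar $\chi(\lambda)$ in charge $\lambda$. The subalgebra fixed by all these
automorphisms is $V_{L'}$. The claim follows from Theorem \ref{t:main} and
Corollary \ref{c:poisson}. \epf

In particular, Theorem \ref{t:sub} applies to the root lattice of
$\mathfrak{sl}_n$ for $n\ge10$. Then $V_L$ is the affine vertex operator algebra
$L(1,0)$, for which $\ker\Phi_{V_L}=0$ by [K]. Thus passing to a finite abelian
orbifold can turn a classically free affine vertex operator algebra into one
whose classical relations are not finitely generated.

\end{document}
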